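\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\def\B{\mathscr B}
\def\C{\mathbb C}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\Fc{\mathscr F_{\rm c}}
\def\Fs{\mathscr F_{\rm s}}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\h{\mathfrak h}
\def\Hrond{\mathscr H}
\def\NN{\mathcal N}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\U{\mathscr U}
\def\Z{\mathbb Z}
\def\ltwo{\mathsf L^2}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Thresholds and wave operators for the Laplacian in a half-space with a periodic
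boundary condition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Richard and Tiedra de Aldecoa on the resolvent,
the scattering matrix and the wave operators of a half-space Laplacian with a bounded
periodic boundary condition. The analysis at thresholds takes a single inversion, and the
formula for the wave operators is read off from explicit solutions.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of the results of S. Richard and
R. Tiedra de Aldecoa \cite{RT17} on the Laplacian $H^V$ in $\R\times\R_+$ with boundary
condition $\partial_2\varphi=V\varphi$, a model due to R. L. Frank and R. G. Shterenberg
\cite{Fra03,Fra06,FS04}. As in \cite{RT17}, the only hypothesis is that
\emph{$V$ is real, bounded, measurable and $2\pi$-periodic}. It is in force throughout.

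Let us describe these results. A Floquet decomposition reduces $H^V$ to operators $H^V_k$,
$k\in[-1/2,1/2]$, on a half-cylinder, and a scattering channel opens at each threshold
$(n+k)^2$, $n\in\Z$. The first result is an expansion of the resolvent of $H^V_k$ at all
thresholds and eigenvalues \cite[Prop.~3.3]{RT17}. The second is the continuity of the
scattering matrix at these points, with the values of the limits
\cite[Props.~4.1 \& 4.2]{RT17}. The third, to which the analysis leads, is the formula
$$
W_{k,-}-1=\big(1\otimes R(A_+)\big)(S_k-1)+\mathsf{Rem},\qquad
R(y):=\tfrac12\big(1+\tanh(\pi y)+i\cosh(\pi y)^{-1}\big),
$$
with its analogues for $W_{k,+}$ and for the wave operators of $H^V$
\cite[Cors.~5.7 \& 5.8]{RT17}. Here $S_k$ is the scattering operator, $A_+$ generates the
dilations of $\R_+$, and $\mathsf{Rem}$ is an explicit matrix of Hilbert--Schmidt
operators which tends strongly to $0$ under the free evolution. We obtain the first result
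in Proposition \ref{prop_res}, the second in Proposition \ref{prop_S}, and the third in
Theorem \ref{thm_W} and Corollary \ref{cor_W}.

The proofs in \cite{RT17} use three nested applications of an inversion formula of
Jensen--Nenciu type \cite{JN01}, and a further argument to stop the iteration. The
resulting expansion is inserted in stationary formulas, where its singular terms are shown
to cancel by commutator computations. The same scheme is used for a discrete model in
\cite{NRT}, on which the index theorems of \cite{APRR,NPR} rely. For manifolds with
cylindrical ends there is a softer route to the order of the poles and the regularity of
the scattering matrix: one first constructs the meromorphic continuation of the resolvent,
and then uses self-adjointness and unitarity \cite{CD,CZ,Mel93}.

We need neither of these approaches, nor stationary scattering theory. Instead of the
Birman--Schwinger operator, which is singular at thresholds, we invert
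$F(z)=\Lambda(z)+V$, where $\Lambda(z)$ is the Dirichlet-to-Neumann map. Near any real
$\lambda$, we divide finitely many rows of $F(\lambda-\kappa^2)$ by $\kappa$ or by
$\kappa^2$. The new operator is still holomorphic, and positivity shows that it is
invertible at $\kappa=0$. Rows belonging to open channels are not divided, so no singular
term enters the scattering solutions and there is nothing to cancel. These solutions are
sums of incoming, outgoing and evanescent waves, and this decomposition is the formula for
$W_{k,-}$.

Several ingredients are borrowed. A reduction to the boundary is used in
\cite{Fra06,FS04} to study the eigenvalues of $H^V_k$, and scattering matrices are
expressed by Dirichlet-to-Neumann maps in \cite{BMN17}. The division of rows is an
explicit case of the local factorisation of \cite{GS71}; a related block analysis of Jost
matrices at zero energy is made in \cite{AKW11}. The identification of wave operators by
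wave packets is classical \cite[Ch.~4]{Yaf10}. The idea of reading it as an operator
identity involving $A_+$ is taken from the scalar problems treated in \cite{Ino,KR08}, and
Section \ref{sec_W} is a multichannel version of \cite[Sec.~3]{Ino}. All the arguments are
given in full: apart from textbook facts, the proof quotes only the Floquet decomposition.

The proof also shows that the whole remainder is Hilbert--Schmidt on each bounded range of
energies. In an appendix, which is not used elsewhere, we show that the restriction on the
energy is necessary. The remainder need not be compact for a trigonometric polynomial $V$,
contrary to an expectation expressed in \cite[Sec.~1]{RT17}.

\section{The model}

\subsection{Fibers of $\boldsymbol{H^V}$}

The operator $H^V$ is defined by the form
$\int|\nabla\varphi|^2+\int_\R V|\varphi(\,\cdot\,,0)|^2$ on the first Sobolev space of
$\R\times\R_+$. Let $\T:=(-\pi,\pi)$, $\h:=\ltwo(\T)$, $\H:=\h\otimes\ltwo(\R_+)$ and
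$e_n(\theta):=(2\pi)^{-1/2}\e^{in\theta}$. We write $a=\sum_na_ne_n$ for $a\in\h$ and
$\varphi=\sum_ne_n\otimes\varphi_n$ for $\varphi\in\H$. Scalar products are linear in the
second argument. We fix $k\in[-1/2,1/2]$, omit it from most of the notation, and set
$$
\lambda_n:=(n+k)^2,\qquad\tau:=\{\lambda_n\mid n\in\Z\},\qquad
p_n\equiv p_n(\lambda):=|\lambda-\lambda_n|^{1/2}.
$$
The spaces $\h^1\subset\h$ and $\H^1\subset\H$ are defined by the norms
$$
\|a\|_{\h^1}^2:=\sum_n(1+\lambda_n)|a_n|^2,\qquad
\|\varphi\|_{\H^1}^2:=\sum_n\big(\|\varphi_n'\|^2+(1+\lambda_n)\|\varphi_n\|^2\big),
$$
and $\gamma\in\B(\H^1;\h)$ is the trace, $\gamma\varphi:=\sum_n\varphi_n(0)e_n$. By
\cite[Sec.~2.2]{Fra03}, the Gelfand transform $\G$, a unitary operator acting on the first
variable only, satisfies $\G H^V\G^{-1}=\int_{[-1/2,1/2]}^\oplus H^V_k\,\d k$. Here
$H^V_k$ is the self-adjoint operator in $\H$ given by the closed semibounded form
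$$
h(\chi,\varphi):=\sum_n\big(\langle\chi_n',\varphi_n'\rangle
+\lambda_n\langle\chi_n,\varphi_n\rangle\big)+\langle\gamma\chi,V\gamma\varphi\rangle,
\quad\chi,\varphi\in\H^1.
$$
As usual, we also regard $H^V_k$ as a map from $\H^1$ to its dual. For $\varphi\in\H^1$,
$\psi\in\H$ and $b\in\h$, we then have Green's formula:
\begin{equation}\label{Green}
\left.\begin{aligned}
-\varphi_n''+\lambda_n\varphi_n&=\psi_n\\
(V\gamma\varphi)_n-\varphi_n'(0)&=b_n
\end{aligned}\right\}\hbox{ for all $n$}
\quad\Longleftrightarrow\quad H^V_k\varphi=\psi+\gamma^*b.
\end{equation}
It follows from an integration by parts in $h(\chi,\varphi)$ for vectors
$\chi=e_n\otimes\chi_n$, which span a dense subspace of $\H^1$. If $b=0$, the equality on
the right says in particular that $\varphi$ is in the operator domain of $H^V_k$.

\subsection{Incoming and outgoing waves for $\boldsymbol{H^0_k}$}

Let $\Fc$ and $\Fs$ be the cosine and sine transforms, that is, the unitary involutions of
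$\ltwo(\R_+)$ with kernels $\sqrt{2/\pi}\cos(px)$ and $\sqrt{2/\pi}\sin(px)$. The unitary
operator
$$
\U:\H\to\Hrond:=\bigoplus_n\ltwo\big((\lambda_n,\infty)\big),\qquad
(\U\varphi)_n(\lambda):=(2p_n)^{-1/2}(\Fc\varphi_n)(p_n),
$$
transforms $H^0_k$ into the operator $L$ of multiplication by $\lambda$. For $r>0$, let
$\Hrond_r$ be the subspace of vectors which vanish for $\lambda>r$. These vectors have
finitely many nonzero components, and $\bigcup_r\Hrond_r$ is dense in $\Hrond$. We split
$\U^*=U_++U_-$ by means of the contractions
$U_\pm:=\big(1\otimes\frac12(1\pm i\Fs\Fc)\big)\U^*$. Explicitly,
\begin{equation}\label{def_U}
(U_\pm\xi)_n(x)=\int_{\lambda_n}^\infty\e^{\pm ip_nx}\,\xi_n(\lambda)\,
\frac{\d\lambda}{\sqrt{4\pi p_n}}\,,\quad\xi\in\Hrond_r.
\end{equation}
The generator of dilations is defined by $(\e^{itA_+}f)(x):=\e^{t/2}f(\e^tx)$. The next
lemma is well known (compare \cite[Sec.~3]{Ino}).

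\begin{Lemma}\label{lem_free}
One has $U_+\U=1\otimes R(A_+)$ and $\slim_{t\to\mp\infty}U_\pm\e^{-itL}=0$.
\end{Lemma}

\begin{proof}
The Mellin transform $f\mapsto(2\pi)^{-1/2}\int_0^\infty x^{w-1}f(x)\,\d x$, with
$w=\frac12-iy$, turns $A_+$ into multiplication by $y\in\R$. Since $\Fs\Fc$ commutes with
dilations, it becomes multiplication by a function $\rho$. Now $\Fc$ and $\Fs$ map
$\sqrt{\pi/2}\,\e^{-p}$ to $(1+x^2)^{-1}$ and $x(1+x^2)^{-1}$, so $\Fs\Fc$ maps the first
of these two functions to the second. Euler's integral
$\int_0^\infty x^{w-1}(1+x^2)^{-1}\d x=\frac\pi{2\sin(\pi w/2)}$, valid for $0<\re w<2$,
thus gives
$$
\rho(y)=\frac{\sin(\pi w/2)}{\sin(\pi(w+1)/2)}=\frac{1-\cos(\pi w)}{\sin(\pi w)}
=\frac{1-i\sinh(\pi y)}{\cosh(\pi y)}\,.
$$
Hence $\frac12(1+i\rho)=R$.

For the limits, it suffices to consider $\xi=\U(e_n\otimes\Fc g)$ with
$g\in C^\infty_{\rm c}(\R_+)$. If $\mp t>0$, one integration by parts gives
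$$
\big|(U_\pm\e^{-itL}\xi)_n(x)\big|
=(2\pi)^{-1/2}\left|\int_0^\infty\e^{\pm i(px+|t|p^2)}g(p)\,\d p\right|
\le\frac{\rm Const.}{x+|t|}\,,
$$
and the right-hand side tends to $0$ in $\ltwo(\R_+)$.
\end{proof}

\section{Spectral analysis on the boundary}

For $\im z\ge0$, let $\omega_n(z)$ be the square root of $\lambda_n-z$ with
$\re\omega_n\ge0$ and $\im\omega_n\le0$. On the real axis, $\omega_n(\lambda)=p_n$ if
$\lambda\le\lambda_n$, and $\omega_n(\lambda)=-ip_n$ if $\lambda\ge\lambda_n$. We define
two operators in $\B(\h^1;\h)$ by
$$
\Lambda(z)e_n:=\omega_n(z)e_n,\qquad F(z):=\Lambda(z)+V.
$$
The operator $\Lambda(-1):\h^1\to\h$ is unitary, $\Lambda(z)-\Lambda(-1)$ is bounded in
$\h$, and the embedding $\h^1\subset\h$ is compact. Therefore \emph{$F(z)+B:\h^1\to\h$ is
Fredholm of index $0$ for each $B\in\B(\h)$}, and is invertible as soon as it is
injective.

We first relate $F(z)$ to the resolvent and to the operator $M(z)$ expanded in
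\cite{RT17}. Write $V=vuv$ with $v:=|V|^{1/2}$, $u:=1$ where $V\ge0$ and $u:=-1$
elsewhere, and set $G:=v\gamma$.

\begin{Lemma}\label{lem_F}
If $\im z>0$, then $F(z)$ is invertible, $\gamma(H^V_k-z)^{-1}\gamma^*=F(z)^{-1}$, and
\begin{equation}\label{eq_M}
M(z):=\big(u+G(H^0_k-z)^{-1}G^*\big)^{-1}=u-uvF(z)^{-1}vu.
\end{equation}
\end{Lemma}

\begin{proof}
For $a\in\h^1$, the functions $\varphi_n(x):=a_n\e^{-\omega_nx}$ define a vector
$\varphi\in\H^1$ with $\gamma\varphi=a$, and $(H^V_k-z)\varphi=\gamma^*F(z)a$ by
\eqref{Green}. As $z$ is not an eigenvalue, $F(z)$ is injective, and the first two claims
follow. The case $V=0$ gives $G(H^0_k-z)^{-1}G^*=v\Lambda^{-1}v$. One then checks
\eqref{eq_M} by multiplying out and using
$\Lambda^{-1}-F^{-1}=\Lambda^{-1}VF^{-1}=F^{-1}V\Lambda^{-1}$.
\end{proof}

\subsection{Resolvent expansions}\label{sec_exp}

Fix any $\lambda\in\R$; the objects introduced in this subsection depend on it. Let $\P$ be
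the orthogonal projection on the span of the $e_n$ with $\lambda_n=\lambda$, so that $\P=0$
if $\lambda\notin\tau$. Let $d$ be the distance from $\lambda$ to
$\tau\setminus\{\lambda\}$. We write $z=\lambda-\kappa^2$ with $\kappa$ in the quadrant
$O:=\{\re\kappa\ge0,\ \im\kappa\le0\}$. For $\kappa\in O$ with $|\kappa|^2<d$, we have
\begin{equation}\label{eq_F}
F(\lambda-\kappa^2)=F(\lambda)+\kappa\,\P+\kappa^2D(\kappa),
\end{equation}
where $D(\kappa)e_n:=0$ if $\lambda_n=\lambda$ and, with the principal square root,
$$
D(\kappa)e_n:=\omega_n(\lambda)^{-1}
\Big(1+\sqrt{1+\kappa^2/(\lambda_n-\lambda)}\Big)^{-1}e_n
\quad\hbox{if }\lambda_n\ne\lambda.
$$
These coefficients are holomorphic and bounded by $d^{-1/2}$ on the whole disc
$|\kappa|^2<d$. So $D$ is holomorphic there with values in $\B(\h)$.

Consider the finite-dimensional spaces
$$
\NN:=\ker F(\lambda)\qquad\hbox{and}\qquad\NN_2:=\NN\cap\ker\P,
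$$
and let $E_0$, $E_1$, $E_2$ be the orthogonal projections in $\h$ on $\NN^\perp$,
$\NN\ominus\NN_2$, $\NN_2$. We define a holomorphic function with values in $\B(\h^1;\h)$
by
$$
J(\kappa):=F(\lambda)+(\kappa E_0+E_1)\P+(\kappa^2E_0+\kappa E_1+E_2)D(\kappa).
$$
The whole threshold analysis is contained in the following statement.

\begin{Proposition}\label{prop_res}
Let $\lambda\in\R$.
\begin{enumerate}
\item[(a)] If $a\in\NN$ and $\lambda_n<\lambda$, then $a_n=0$.
\item[(b)] The operator $J(0)$ is invertible, and for small $\kappa\in O\setminus\{0\}$
\begin{equation}\label{eq_inv}
F(\lambda-\kappa^2)^{-1}=J(\kappa)^{-1}\big(E_0+\kappa^{-1}E_1+\kappa^{-2}E_2\big).
\end{equation}
\item[(c)] The function $\kappa\mapsto M(\lambda-\kappa^2)\in\B(\h)$ extends
holomorphically to a punctured disc $0<|\kappa|<\varepsilon$, with a pole of order at most
$2$ at $0$. It is given there by the norm convergent expansion
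$$
u-uv\sum_{j\ge0}\big(1-J(0)^{-1}J(\kappa)\big)^jJ(0)^{-1}
\big(E_0+\kappa^{-1}E_1+\kappa^{-2}E_2\big)vu,
$$
whose $j$-th term is $\O(\kappa^{j-2})$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Since $V$ is real, we have
$0=\im\langle a,F(\lambda)a\rangle=-\sum_{\lambda_n<\lambda}p_n|a_n|^2$.

(b) Let $a\in\NN$. By (a), $\omega_n(\lambda)$ is real whenever $a_n\ne0$, so
$\langle a,F(\lambda)b\rangle=\langle F(\lambda)a,b\rangle=0$ for all $b\in\h^1$. Thus
$E_1F(\lambda)=E_2F(\lambda)=0$. Also, $E_2\P=0$ by definition of $\NN_2$. With
\eqref{eq_F}, these relations give
$$
\big(E_0+\kappa^{-1}E_1+\kappa^{-2}E_2\big)F(\lambda-\kappa^2)=J(\kappa).
$$
It is therefore enough to prove that $J(0)$ is invertible, that is, injective. Suppose
that
$$
J(0)a=F(\lambda)a+E_1\P a+E_2D(0)a=0.
$$
The three terms lie in the ranges of $E_0$, $E_1$ and $E_2$, so each of them vanishes. The
first gives $a\in\NN$. The second then gives
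$\|\P a\|^2=\langle a,(E_1+E_2)\P a\rangle=0$, so that $a\in\NN_2$ and $a_n=0$ for
$\lambda_n\le\lambda$. The third gives
$$
0=\langle a,D(0)a\rangle=\sum_{\lambda_n>\lambda}\frac{|a_n|^2}{2p_n}\,.
$$
Hence $a=0$.

(c) Insert \eqref{eq_inv} in \eqref{eq_M}, and expand $J(\kappa)^{-1}$ in a Neumann
series.
\end{proof}

Each real number is of the form $\lambda-\kappa^2$ with $\kappa\in O$. So (b) implies that
the set $\Sigma:=\{\lambda\in\R\mid\ker F(\lambda)\ne\{0\}\}$ has no accumulation point in
$\R$.

\begin{Remark}\label{rem_eig}
By \eqref{Green}, the solutions $\varphi\in\H^1$ of $H^V_k\varphi=\lambda\varphi$ are given
by $\varphi_n(x)=a_n\e^{-p_nx}$, with $a_n=0$ for $\lambda_n\le\lambda$ and
$\Lambda(\lambda)a=-Va$. Thus $\gamma$ maps $\ker(H^V_k-\lambda)$ bijectively onto $\NN_2$,
and $\sigma_{\rm p}(H^V_k)\subset\Sigma\subset\sigma_{\rm p}(H^V_k)\cup\tau$. If
$\lambda\notin\tau$, then $\P=E_1=0$, and the expansion contains only even powers of
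$\kappa$.
\end{Remark}

\subsection{Traces of the scattering solutions}

For $m\in\Z$ and $\lambda\in[\lambda_m,\infty)\setminus\Sigma$, we define
$a^m(\lambda)\in\h^1$ by
\begin{equation}\label{def_a}
F(\lambda)\,a^m(\lambda)=\omega_m(\lambda)\,e_m.
\end{equation}
As we shall see, $2a^m$ is the trace of the solution which is incoming in the channel $m$.

\begin{Corollary}\label{cor_a}
The function $a^m$ extends continuously to a map $[\lambda_m,\infty)\to\h^1$, which
satisfies \eqref{def_a} everywhere.
\end{Corollary}

\begin{proof}
Fix $\lambda\ge\lambda_m$. If $\lambda_m<\lambda$, then $E_1e_m=E_2e_m=0$ by Proposition
\ref{prop_res}(a). If $\lambda_m=\lambda$, then $E_2e_m=0$ and
$\omega_m(\lambda-\kappa^2)=\kappa$. So, for $\mu=\lambda-\kappa^2\ge\lambda_m$ with
$\kappa\in O\setminus\{0\}$ small, \eqref{eq_inv} gives
\begin{equation}\label{eq_a}
a^m(\mu)=
\begin{cases}
\omega_m(\mu)\,J(\kappa)^{-1}e_m&\hbox{if }\lambda_m<\lambda,\\
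J(\kappa)^{-1}(\kappa E_0+E_1)e_m&\hbox{if }\lambda_m=\lambda.
\end{cases}
\end{equation}
Both expressions have a limit as $\kappa\to0$, and \eqref{def_a} passes to the limit by
\eqref{eq_F}.
\end{proof}

\section{Continuity of the scattering matrix}

For $\lambda>\max(\lambda_n,\lambda_m)$, we set
\begin{equation}\label{def_s}
s_{nm}(\lambda):=2\,(p_n/p_m)^{1/2}\,a^m_n(\lambda)-\delta_{nm}.
\end{equation}
Theorem \ref{thm_W} will show that the finite square matrix $s(\lambda)$ with these entries
is the scattering matrix $S_k(\lambda)$. This fact is not used in the present section.

\begin{Proposition}\label{prop_S}
Let $n,m\in\Z$ and $\lambda\ge\max(\lambda_n,\lambda_m)$, and let $\P$, $\NN$, $J$ be
associated with $\lambda$ as in Section \ref{sec_exp}.
\begin{enumerate}
\item[(a)] If $\lambda>\max(\lambda_n,\lambda_m)$, then $s_{nm}$ is continuous at
$\lambda$, even if $\lambda$ is a threshold or an eigenvalue, and
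$$
s_{nm}(\lambda)=-\delta_{nm}-2i\,(p_np_m)^{1/2}\,\big\langle e_n,J(0)^{-1}e_m\big\rangle.
$$
\item[(b)] If $\lambda=\max(\lambda_n,\lambda_m)$ and $\Pi$ is the orthogonal projection on
$\P\NN$, then
$$
\lim_{\mu\searrow\lambda}s_{nm}(\mu)=
\begin{cases}
0&\hbox{if }\lambda_n\ne\lambda_m,\\
\big\langle e_n,(2\Pi-1)e_m\big\rangle&\hbox{if }\lambda_n=\lambda_m.
\end{cases}
$$
\end{enumerate}
\end{Proposition}

\begin{proof}
Point (a) follows from Corollary \ref{cor_a} and the first line of \eqref{eq_a}. In (b), if
$\lambda_m<\lambda=\lambda_n$, then $p_n(\mu)/p_m(\mu)\to0$ while $a^m(\mu)$ stays bounded,
so the limit is $0$.

Now let $\lambda_m=\lambda$ and $\mu=\lambda-\kappa^2$. Then $p_m(\mu)=|\kappa|$, and
\eqref{eq_a} gives $a^m(\mu)=w+\O(\kappa)$ with $J(0)w=E_1e_m$. Applying $E_0$ and $E_1$ to
the last equation, we get
$$
w\in\NN\qquad\hbox{and}\qquad E_1(\P w-e_m)=0.
$$
If $\lambda_n<\lambda$, then $w_n=0$ by Proposition \ref{prop_res}(a), and
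$s_{nm}(\mu)=\O(|\kappa|^{1/2})$. If $\lambda_n=\lambda$, then
$s_{nm}(\mu)\to\langle e_n,2\P w-e_m\rangle$. The vector $\P w-e_m=\P(w-e_m)$ is
annihilated by $E_1$ and $E_2$, so it is orthogonal to $\NN$. Since it lies in the range of
$\P$, it is also orthogonal to $\P\NN$. As $\P w\in\P\NN$, this means that
$\P w=\Pi e_m$.
\end{proof}

\begin{Remark}
For $\lambda\notin\Sigma$, \eqref{eq_M} gives
$vM(\lambda+i0)v=V-VF^{-1}V=\Lambda F^{-1}V$. If $\lambda>\lambda_m$, then
$F^{-1}Ve_m=e_m-a^m$, and so
\begin{equation}\label{eq_link}
\big\langle e_n,vM(\lambda+i0)v\,e_m\big\rangle=\omega_n\,(\delta_{nm}-a^m_n).
\end{equation}
Thus $s_{nm}=\delta_{nm}-2i(p_np_m)^{-1/2}\langle e_n,vM(\lambda+i0)v\,e_m\rangle$, which
is the function studied in \cite[Sec.~4]{RT17}, where $p_n$ is denoted by $\beta_{k,n}^2$.
In that paper, the expansion of $M$ and the limits of $s_{nm}$ are written in terms of the
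auxiliary operators produced by the iteration. Propositions \ref{prop_res} and
\ref{prop_S} compute the same quantities without them.
\end{Remark}

\section{Formulas for the wave operators}\label{sec_W}

For $\lambda>\lambda_m$, the scattering solution $\psi^m$ is defined by its components
$$
\psi^m_n(x,\lambda):=\delta_{nm}\big(\e^{-ip_mx}-\e^{ip_mx}\big)
+2a^m_n(\lambda)\,\e^{-\omega_nx}.
$$
Its value at $x=0$ is $2a^m$, and its derivative at $x=0$ is
$2\omega_me_m-2\Lambda a^m=2Va^m$ by \eqref{def_a}. So
\begin{equation}\label{eq_psi}
(-\partial_x^2+\lambda_n)\psi^m_n=\lambda\,\psi^m_n\qquad\hbox{and}\qquad
\partial_x\psi^m(0,\lambda)=V\psi^m(0,\lambda).
\end{equation}
For $\xi\in\Hrond_r$, we form the wave packet
\begin{equation}\label{def_Omega}
(\Omega\xi)_n(x):=\sum_m\int_{\lambda_m}^\infty\psi^m_n(x,\lambda)\,\xi_m(\lambda)\,
\frac{\d\lambda}{\sqrt{4\pi p_m}}\,.
\end{equation}
The sum is finite, $p_m^{-1/2}\xi_m$ is integrable, and $a^m$ is bounded on
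$[\lambda_m,r]$. The integrals thus converge absolutely and can be differentiated in $x$.
Now
$$
\psi^m_n=
\begin{cases}
\delta_{nm}\,\e^{-ip_nx}+(p_m/p_n)^{1/2}s_{nm}\,\e^{ip_nx}&\hbox{if }\lambda>\lambda_n,\\
2a^m_n\,\e^{-p_nx}&\hbox{if }\lambda<\lambda_n.
\end{cases}
$$
A comparison with \eqref{def_U} therefore gives
\begin{equation}\label{eq_split}
\Omega=U_-+U_+s+K\quad\hbox{on }\Hrond_r.
\end{equation}
Here $s$ is the operator of multiplication by $s(\lambda)$, which is bounded on $\Hrond_r$
by Proposition \ref{prop_S}, and $K$ collects the evanescent waves:
$$
K\xi:=\sum_m\int_{\lambda_m}^\infty\phi^m(\lambda)\,\xi_m(\lambda)\,\d\lambda,\qquad
\phi^m(\lambda):=(\pi p_m)^{-1/2}\sum_{\lambda_n>\lambda}a^m_n(\lambda)\,
e_n\otimes\e^{-p_n(\,\cdot\,)}.
$$

\subsection{The remainder term}

\begin{Lemma}\label{lem_K}
For each $r>0$, the operator $K$ is Hilbert--Schmidt from $\Hrond_r$ to $\H^1$, and hence
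to $\H$.
\end{Lemma}

\begin{proof}
Let $\alpha<\beta$ be consecutive thresholds with $\lambda_m\le\alpha$, and let
$\lambda\in(\alpha,\beta)$. If $\lambda_n>\lambda$, then
$\beta-\lambda\le p_n^2\le\lambda_n$. Hence
$$
\|\phi^m(\lambda)\|_{\H^1}^2
=\sum_{\lambda_n>\lambda}\frac{p_n^2+1+\lambda_n}{2\pi p_mp_n}\,|a^m_n(\lambda)|^2
\le\frac{\|a^m(\lambda)\|_{\h^1}^2}{\pi\sqrt{(\lambda-\alpha)(\beta-\lambda)}}\,.
$$
This is integrable on $(\alpha,\beta)$ by Corollary \ref{cor_a}. As there are finitely many
thresholds below $r$, the squared Hilbert--Schmidt norm
$\sum_{\lambda_m<r}\int_{\lambda_m}^r\|\phi^m(\lambda)\|^2_{\H^1}\,\d\lambda$ is finite.
\end{proof}

We set $Q_k:=\U K$. Since $\Fc$ maps $\e^{-px}$ to $q\mapsto\sqrt{2/\pi}\,p/(p^2+q^2)$, we
have for $\mu>\lambda_n$
\begin{equation}\label{eq_Q}
(Q_k\xi)_n(\mu)=\sum_{\lambda_m<\lambda_n}\int_{\lambda_m}^{\lambda_n}
\frac{p_n(\lambda)\,p_n(\mu)^{-1/2}\,p_m(\lambda)^{-1/2}}{\pi(\mu-\lambda)}\,
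a^m_n(\lambda)\,\xi_m(\lambda)\,\d\lambda.
\end{equation}
This is exactly the remainder of \cite[Sec.~5.2]{RT17}. Indeed, the fraction is the kernel
called $C_{nm}$ there, and by \eqref{eq_link} the continuous function $-a^m_n$ is the
factor $B_{nm}=p_n^{-2}\langle e_n,vM(\,\cdot+i0)v\,e_m\rangle$. The $(n,m)$ entry of $Q_k$
involves only energies $\lambda<\lambda_n$, so it is Hilbert--Schmidt by Lemma
\ref{lem_K}. If $V$ is constant, then $a^m=\omega_m(\omega_m+V)^{-1}e_m$ and $Q_k=0$.

\subsection{Identification of the wave operators}

\begin{Theorem}\label{thm_W}
Let $V$ be real, bounded and $2\pi$-periodic, and let $k\in[-1/2,1/2]$. The limits
$W_{k,\pm}:=\slim_{t\to\pm\infty}\e^{itH^V_k}\e^{-itH^0_k}$ exist, and
$S_k:=W_{k,+}^*W_{k,-}$ is unitary and equal to $\U^*s\,\U$. The operator $Q_k$ extends to
a bounded operator in $\Hrond$, and
\begin{align}
W_{k,-}-1&=\big(1\otimes R(A_+)\big)(S_k-1)+\U^*Q_k\U,\label{eq_minus}\\
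W_{k,+}-1&=\big(1-1\otimes R(A_+)\big)(S_k^*-1)+\U^*Q_k\U S_k^*.\label{eq_plus}
\end{align}
Moreover, $\slim_{t\to\pm\infty}\e^{itH^0_k}\,\U^*Q_k\U\e^{-itH^0_k}=0$.
\end{Theorem}

\begin{proof}
(i) Let $\xi\in\Hrond_r$. By \eqref{eq_split}, Plancherel's theorem and Lemma \ref{lem_K},
$\Omega$ is bounded from $\Hrond_r$ to $\H^1$. Differentiating \eqref{def_Omega} and using
\eqref{eq_psi}, we see that \eqref{Green} applies with $\varphi=\Omega\xi$,
$\psi=\Omega L\xi$ and $b=0$. So $\Omega\xi$ is in the domain of $H^V_k$, and
$H^V_k\Omega\xi=\Omega L\xi$. The derivative of $t\mapsto\e^{itH^V_k}\Omega\e^{-itL}\xi$
therefore vanishes, that is,
$$
\Omega\xi=\e^{itH^V_k}\Omega\e^{-itL}\xi,\quad t\in\R.
$$

(ii) We combine this with \eqref{eq_split} and $\U^*=U_++U_-$. Since $s$ commutes with $L$,
we get
\begin{align*}
\big\|\Omega\xi-\e^{itH^V_k}\e^{-itH^0_k}\U^*\xi\big\|
&=\big\|U_+\e^{-itL}(s-1)\xi+K\e^{-itL}\xi\big\|,\\
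\big\|\Omega\xi-\e^{itH^V_k}\e^{-itH^0_k}\U^*s\xi\big\|
&=\big\|U_-\e^{-itL}(1-s)\xi+K\e^{-itL}\xi\big\|.
\end{align*}
As $|t|\to\infty$, $\e^{-itL}\xi$ tends weakly to $0$ in $\Hrond_r$, so Lemma \ref{lem_K}
implies that
\begin{equation}\label{eq_decay}
\big\|K\e^{-itL}\xi\big\|\to0.
\end{equation}
By Lemma \ref{lem_free}, the first line thus tends to $0$ as $t\to-\infty$, and the second
as $t\to+\infty$.

(iii) It follows that $\|s\xi\|=\|\Omega\xi\|=\|\xi\|$ for all $\xi\in\Hrond_r$. The finite
square matrices $s(\lambda)$ are then isometric, hence unitary, for a.e. $\lambda$. So $s$
is unitary in each $\Hrond_r$ and in $\Hrond$. By (ii) and density, both wave operators
exist, and
$$
W_{k,-}\U^*=\Omega=W_{k,+}\U^*s\quad\hbox{on each }\Hrond_r.
$$
Since $W_{k,+}$ is isometric, we obtain $S_k=\U^*s\,\U$ and $W_{k,+}=W_{k,-}S_k^*$.
Equation \eqref{eq_split} now reads
$$
(W_{k,-}-1)\U^*=U_+(s-1)+K.
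$$
This shows that $\|Q_k\|=\|K\|\le4$ and, by Lemma \ref{lem_free}, that \eqref{eq_minus}
holds. Multiplying \eqref{eq_minus} on the right by $S_k^*$ gives \eqref{eq_plus}. Finally,
since $K$ is bounded, \eqref{eq_decay} extends to all $\xi\in\Hrond$, which is the last
claim.
\end{proof}

\begin{Corollary}\label{cor_W}
The wave operators $W_\pm:=\slim_{t\to\pm\infty}\e^{itH^V}\e^{-itH^0}$ exist. With
$S:=W_+^*W_-$ and $Q:=\G^{-1}\big(\int^\oplus_{[-1/2,1/2]}\U^*Q_k\U\,\d k\big)\G$, where
$\U$ depends on $k$, they satisfy
$$
W_--1=\big(1\otimes R(A_+)\big)(S-1)+Q,\qquad
W_+-1=\big(1-1\otimes R(A_+)\big)(S^*-1)+QS^*.
$$
\end{Corollary}

\begin{proof}
By dominated convergence in $k$, the limits $W_\pm$ exist and $\G W_\pm\G^{-1}$ has fibers
$W_{k,\pm}$. The family $\U^*Q_k\U$ is bounded and measurable by \eqref{eq_minus}. Since
$\G$ acts on the first variable only, it remains to integrate \eqref{eq_minus} and
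\eqref{eq_plus} over $k$.
\end{proof}

\section{Appendix}

We show here that Lemma \ref{lem_K} does not extend to $r=\infty$, even with ``compact'' in
place of ``Hilbert--Schmidt''. We use two known facts \cite{Fra03,Fra06,FS04}: the wave
operators $W_{k,\pm}$ are complete, and $H^V_k$ has no singular continuous spectrum.
Together they say that $1-W_{k,-}W_{k,-}^*$ is the projection on the closed span of the
eigenvectors of $H^V_k$.

\begin{Proposition}
If $V(\theta)=2\cos(\theta)-1$, then $Q_k$ is not compact for any $k\in[-1/2,1/2]$.
\end{Proposition}

\begin{proof}
(i) The equation $F(\lambda)a=0$ reads $a_{n-1}+(\omega_n-1)a_n+a_{n+1}=0$. If
$\lambda\ge9/4$ and $a\in\NN_2$, then $a_0=a_1=0$, and so $a=0$. Since $H^V_k$ is bounded
below and $\Sigma$ has no accumulation point, Remark \ref{rem_eig} shows that
$1-W_{k,-}W_{k,-}^*$ has finite rank. The orthonormal vectors $\varphi^m:=e_m\otimes g$,
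with $g(x):=\sqrt2\,\e^{-x}$, thus satisfy $\|W_{k,-}^*\varphi^m\|\to1$ as $m\to\infty$.

(ii) We mark with a tilde the objects associated with the constant potential $-1$. Each
$\varphi^m$ is an eigenvector for this potential, so $\widetilde W_{k,-}^*\varphi^m=0$.
Since $\widetilde Q_k=0$, subtracting the two versions of \eqref{eq_minus} gives
\begin{equation}\label{eq_app}
W_{k,-}^*\varphi^m=(S_k-\widetilde S_k)^*(e_m\otimes f)+\U^*Q_k^*\U\varphi^m,
\qquad f:=R(A_+)^*g.
\end{equation}
As $s$ and $\widetilde s$ are unitary and $\widetilde s$ is diagonal, the first term on the
right has squared norm
\begin{equation}\label{eq_int}
2\int_0^\infty\Big(1-\re\big(s_{mm}\overline{\widetilde s_{mm}}\big)(\lambda_m+p^2)\Big)
\,|(\Fc f)(p)|^2\,\d p.
\end{equation}

(iii) Fix $p>0$, set $\omega:=-ip$ and $a:=a^m(\lambda_m+p^2)$, and let $\P$ be the
projection associated with the threshold $\lambda_m$. For $m\ge2$ we have $\P V\P=-\P$, and
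$|\lambda_n-\lambda_m|=|n-m|\,|n+m+2k|$ is either $0$ or at least $cm$, with $c>0$
depending only on $k$. Applying $1-\P$ and $\P$ to \eqref{def_a}, we get as $m\to\infty$
$$
(1-\P)a=\O(m^{-1/2})\|a\|\qquad\hbox{and}\qquad
(\omega-1)\P a=\omega e_m+\O(m^{-1/2})\|a\|.
$$
Hence $a=\omega(\omega-1)^{-1}e_m+\O(m^{-1/2})$, and
$(s_{mm}-\widetilde s_{mm})(\lambda_m+p^2)\to0$. By dominated convergence, \eqref{eq_int}
tends to $0$. Then (i) and \eqref{eq_app} give $\|Q_k^*\U\varphi^m\|\to1$, so $Q_k$ is not
compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKW11}
T. Aktosun, M. Klaus and R. Weder,
Small-energy analysis for the selfadjoint matrix Schr\"odinger operator on the half line,
J. Math. Phys. 52 (2011), 102101.

\bibitem{APRR}
V. Austen, D. Parra, A. Rennie and S. Richard,
Topological Levinson's theorem in presence of embedded thresholds and discontinuities of the
scattering matrix, arXiv:2403.17617.

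\bibitem{BMN17}
J. Behrndt, M. M. Malamud and H. Neidhardt,
Scattering matrices and Dirichlet-to-Neumann maps,
J. Funct. Anal. 273 (2017), 1970--2025.

\bibitem{CD}
T. J. Christiansen and K. Datchev,
Wave asymptotics for waveguides and manifolds with infinite cylindrical ends,
arXiv:1705.08972.

\bibitem{CZ}
T. J. Christiansen and M. Zworski,
A mathematical formulation of the Mahaux--Weidenm\"uller formula for the scattering matrix,
arXiv:0903.3611.

\bibitem{Fra03}
R. L. Frank,
On the scattering theory of the Laplacian with a periodic boundary condition. I. Existence
of wave operators, Doc. Math. 8 (2003), 547--565.

\bibitem{Fra06}
R. L. Frank,
On the Laplacian in the halfspace with a periodic boundary condition,
Ark. Mat. 44 (2006), 277--298.

\bibitem{FS04}
R. L. Frank and R. G. Shterenberg,
On the scattering theory of the Laplacian with a periodic boundary condition. II. Additional
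channels of scattering, Doc. Math. 9 (2004), 57--77.

\bibitem{GS71}
I. C. Gohberg and E. I. Sigal,
An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e,
Math. USSR Sb. 13 (1971), 603--625.

\bibitem{Ino}
H. Inoue,
Explicit formula for Schr\"odinger wave operators on the half-line for potentials up to
optimal decay, arXiv:1903.04242.

\bibitem{JN01}
A. Jensen and G. Nenciu,
A unified approach to resolvent expansions at thresholds,
Rev. Math. Phys. 13 (2001), 717--754.

\bibitem{KR08}
J. Kellendonk and S. Richard,
On the structure of the wave operators in one dimensional potential scattering,
arXiv:0808.1564.

\bibitem{Mel93}
R. B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem{NRT}
H. S. Nguyen, S. Richard and R. Tiedra de Aldecoa,
Discrete Laplacian in a half-space with a periodic surface potential I: Resolvent
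expansions, scattering matrix, and wave operators, arXiv:1910.00624.

\bibitem{NPR}
T. T. Nguyen, D. Parra and S. Richard,
Topological Levinson's theorem and corrections at thresholds: the full picture in a quasi-1D
example, arXiv:2509.12684.

\bibitem{RT17}
S. Richard and R. Tiedra de Aldecoa,
Spectral and scattering properties at thresholds for the Laplacian in a half-space with a
periodic boundary condition, arXiv:1412.0990.

\bibitem{Yaf10}
D. R. Yafaev, \emph{Mathematical scattering theory: analytic theory},
American Mathematical Society, 2010.

\end{thebibliography}

\end{document}
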